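# Liquid–vapor coexistence and fragmentation of one-dimensional quantum droplets at low temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the low-temperature statistical mechanics of the one-dimensional modified Gross-Pitaevskii model in its flat-top regime, where earlier transfer integral and Langevin calculations disagreed. We treat both the single-component equation and the symmetric mixture with two independently fluctuating components. The amplitude distribution retains weight in both phases only in an exponentially narrow window around a coexistence line μ_c(T). This line leaves the flat-top point with opposite slopes in the two models. Inside the window we derive the equation of state, the density and phase correlations, and the joint law of droplet lengths. The droplet scale ℓ(T) is obtained in closed form, including its prefactor. On a ring of length L at prescribed filling, the number of droplets follows a Bessel law, and equilibrium consists of a single droplet precisely when L ≪ ℓ(T). All these results are proved as limits T → 0.

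## I. Introduction

Quantum droplets are self-bound states in which the Lee-Huang-Yang correction balances the mean-field interaction [1]. They have been observed in potassium mixtures [2]. In one dimension (1D) they obey a modified Gross-Pitaevskii (MGP) equation. Its localized solutions develop a flat top of density n₀ = 4/9 as the chemical potential approaches μ₀ = −2/9 [3].

Mithun, Mistakidis, Schmelcher and Kevrekidis [4] studied the Gibbs measure of this equation by diagonalizing the transfer integral operator (TIO) [5] numerically. Their results agree with Langevin dynamics except at low temperature near μ₀, where the amplitude distribution becomes bimodal. They also observed droplet coalescence, and left a systematic treatment of two independent components open. Other work addresses the thermal stability of the uniform liquid [6]. Recently, Van Loock, Ahmed-Braun and Tempere [7] estimated fragmentation temperatures by modeling the fragments as an ideal gas with zero-temperature internal energies.

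Several older ideas bear on this regime. Domain walls are tunneling events of the TIO [8]. A first-order transition in an elongated system is rounded by an avoided level crossing [9], and vibrational entropy can shift it [10]. The closest rigorous result is that of Bertini, Buttà and Di Gesù [11]. For a real field in a symmetric double well, they obtained sharp interface probabilities and Poisson statistics. Soliton condensation has also been proved for purely focusing Schrödinger equations [12], which have no liquid phase.

In the droplet problem no symmetry relates the two phases. The vapor is a point in field space, while the liquid is a circle or a torus. In the mixture, each droplet edge also couples to a spin mode. Here we determine the coexistence line and the exact asymptotic weight of an edge in both models. We then derive the droplet statistics from the Gibbs measure, without assuming an ideal gas. To our knowledge these results are new.

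Section II sets up the model, and Sec. III describes coexistence on the infinite line. Section IV relates it to the Langevin results of Ref. [4], Sec. V treats the ring, and Sec. VI concludes. Appendices A–E contain the proofs.

## II. The modified Gross-Pitaevskii framework

We consider the weight e^{−F/T} on a ring of length L, with

$$
F=\int_0^L\Big[\tfrac12|\partial_z\psi|^2+\tfrac12n^2-\tfrac23n^{3/2}-\mu n+\tfrac{q^2}{8}\big(|\psi_1|^2-|\psi_2|^2\big)^2\Big]dz,\qquad n=|\psi|^2. \tag{1}
$$

Let D be the number of real field components. There are two cases.

- **Single component, D = 2.** Here ψ ∈ ℂ and the last term is absent, so we set q = 0.
- **Symmetric mixture, D = 4.** Here ψ = (ψ₁, ψ₂) ∈ ℂ², and q = (8g/δg)^{1/2} > 0 is fixed. The intra-component coupling is g, and δg = g + g₁₂. This is the model of Appendix B of Ref. [4] with equal couplings and chemical potentials.

We rescale according to

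$$
x=\tfrac32\psi\in\mathbb R^D,\qquad s=\tfrac23z,\qquad \epsilon=\tfrac{27}{8}T,\qquad \nu=\frac{2(\mu-\mu_0)}{3T}.
$$

Write r = |x|, and let r_i be the moduli of the complex components of x. Put m = r₁² − r₂² for D = 4 and m = 0 for D = 2. By the Feynman–Kac formula [5,13], the partition function is Tr e^{−(2L/3)K}, where

$$
K=-\frac\epsilon2\Delta+\frac U\epsilon-\nu r^2,\qquad U=\frac12W^2+\frac{q^2}{8}m^2,\qquad W=r(1-r). \tag{2}
$$

The Laplacian acts on all of ℝ^D. Let λ₀ and φ₀ be the lowest eigenvalue and the positive normalized ground state of K. As L → ∞, the field x(s) becomes the stationary reversible diffusion with generator −φ₀⁻¹(K − λ₀)φ₀ and one-point density φ₀² [13].

Thermal fields are rough, so we identify droplets with two thresholds. Moving along s, a *droplet* begins when r reaches 2/3 and ends when r next reaches 1/3. A *gap* then lasts until r returns to 2/3. We call either one a *stretch*. Gaps and droplets stay, respectively, in

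$$
\Omega_v=\{r<2/3\},\qquad \Omega_l=\{r>1/3\}.
$$

For j = v, l, let λ_j and φ_j be the lowest Dirichlet eigenvalue and the positive normalized eigenfunction of K on Ω_j.

## III. Statistical mechanics at coexistence

We define μ_c(T) by the exact condition λ_v = λ_l. Appendix A shows that for small T it has a unique solution with bounded ν, and that

$$
\mu_c=\mu_0+\frac34(1+q-D)\,T+\Big(\frac32\Big)^{5/2}\alpha_D\,T^{3/2}+O(T^2),\qquad \alpha_D=\frac{\Gamma(\frac{D+3}2)}{\Gamma(\frac D2)}. \tag{3}
$$

The linear term is the difference between the fluctuation free energies of the two phases. The T^{3/2} term comes from the Lee-Huang-Yang energy of the vapor.

Next we define a length ℓ(T). For the single component,

$$
\frac1\ell=\Big(\frac23\Big)^{13/4}\frac{\sqrt{2e}}{\pi^{1/4}}\;T^{-3/4}\,e^{-4/(81T)}. \tag{4}
$$

For the mixture,

$$
\frac1\ell=\frac{16\,e^{(3-q)/2}}{81\,T}\left[\frac{2\sqrt q\;\Gamma(p_+)\Gamma(p_-)}{\Gamma(2q+1)}\right]^{1/2}e^{-4/(81T)},\qquad p_\pm=q+\frac32\pm\sqrt{q^2+\frac94}. \tag{5}
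$$

The number 4/81 is the energy of one droplet edge.

**Theorem 1.** *On the infinite line, fix h ∈ ℝ and set*

$$
\mu=\mu_c(T)+\frac{2hT}{n_0\ell},\qquad f=\frac12\Big(1+\frac h{\sqrt{1+h^2}}\Big). \tag{6}
$$

*The following hold in both models as T → 0.*

*(i) The law of |ψ| converges to (1 − f)δ₀ + fδ_{2/3}, and ⟨n⟩ → n₀f. This remains true, with f = 1 or 0, if h → ±∞ while μ − μ₀ = O(T).*

*(ii) The origin lies in a droplet with limiting probability f. Given its phase, the distances between successive edges, starting from the origin and measured in units of ℓ, converge jointly to independent exponential variables. Their means are √(f/(1−f)) for droplets and √((1−f)/f) for gaps.*

*(iii) At fixed z/ℓ,*

$$
\langle n(0)n(z)\rangle-\langle n\rangle^2\to n_0^2f(1-f)\,e^{-2\sqrt{1+h^2}\,|z|/\ell}. \tag{7}
$$

*At fixed Tz,*

$$
C(z)=\langle\psi^\dagger(0)\psi(z)\rangle\to n_0f\,e^{-DT|z|/(4n_0)}. \tag{8}
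$$

The proof is in Appendix D. Equation (6) has the two-level form anticipated by Ref. [9], with its center and width now determined. By Eqs. (7) and (8), the phase coherence length grows as 1/T while the droplet size grows exponentially. A typical equilibrium droplet therefore contains exponentially many coherence lengths.

## IV. Relation to Langevin dynamics

Equation (3) and Theorem 1(i) settle what happens at the flat-top point. Suppose μ − μ₀ = o(T).

- For the single component, μ_c − μ₀ ∼ −3T/4. Hence h → +∞, and the system becomes **pure liquid**.
- For the mixture, μ_c − μ₀ ∼ 3(q − 3)T/4. If δg/g < 8/9, then h → −∞, and the system becomes **pure vapor**.

The second condition covers the droplet regime δg ≪ g. Thus the single-component reduction, although exact for symmetric solutions of the MGP equation, selects the wrong equilibrium phase of the mixture at μ₀. It omits the entropy that the liquid loses through its stiff spin mode. In both cases one peak of the amplitude distribution loses all its weight as T → 0.

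These results suggest an interpretation of Ref. [4], whose lowest temperature is T = 1/95. The comparison is only indicative, since the T^{3/2} term in Eq. (3) is still sizable there.

For one component, Eq. (4) gives ℓ ≈ 8. The width 2T/(n₀ℓ) ≈ 0.6T is then comparable to the shift of μ_c, so both peaks can still be visible at μ₀. The coherence length 2n₀/T ≈ 84 exceeds the ring length L = 30 used in the Langevin runs. Those runs should therefore retain coherence even though the infinite-line TIO does not, as was reported. For the mixture with δg/g = 0.05, the slope in Eq. (3) is about +7.2. This is consistent with the reported concentration of the Langevin distribution at the origin.

## V. Coalescence and fragmentation on a ring

The MGP evolution conserves N = ∫n dz. We therefore ask how many droplets equilibrium contains at prescribed filling. Fix 0 < f < 1 and condition the ring measure at μ_c on the thin shell

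$$
\Big|\frac N{n_0L}-f\Big|\le\delta,\qquad \delta\to0,\quad \delta/\sqrt T\to\infty. \tag{9}
$$

**Theorem 2.** *Let T → 0 with L ≥ T⁻⁴, and put X = (L/ℓ)√(f(1−f)). If X stays bounded, the number k of droplets satisfies*

$$
\mathbb P(k)=\frac{X^{2k-1}}{k!\,(k-1)!\;I_1(2X)}+o(1),\qquad k\ge1, \tag{10}
$$

*in total variation, where I₁ is a modified Bessel function. If X → ∞, then ℙ(k = 1) → 0. Consequently, ℙ(k = 1) → 1 if and only if L/ℓ → 0.*

The proof is in Appendix E. Fragmentation sets in at the temperature T_f where ℓ(T_f) = L. Equations (4) and (5) give

$$
\frac4{81\,T_f}=\ln L+\theta\ln\ln L+O(1),
$$

with θ = 3/4 for one component and θ = 1 for the mixture. Complete coalescence is thus an equilibrium property only of rings shorter than ℓ(T).

## VI. Conclusions and Future Challenges

We have obtained the coexistence line, equation of state, correlations and droplet statistics of the flat-top regime, for one and for two components. The spin mode reverses the slope of the coexistence line and changes the power of T in the droplet size.

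The results concern the classical-field model (1), with a temperature-independent Lee-Huang-Yang term as in Ref. [4]. They do not show that the Hamiltonian evolution reaches equilibrium, and Theorem 2 fixes N only within the shell (9). Relaxation times and unequal intra-component couplings, for which the tunneling path is no longer radial, are natural next problems.

## Appendix A: The two pure phases

Throughout, ν is bounded and ε is small. The positive constants c and C are independent of ε and may change from line to line. With ρ_v = 0 and ρ_l = 1, we have

$$
U/\epsilon-\nu r^2\ge U/(2\epsilon)-C,\qquad |r^2-\rho_j|\le4|W|\le6\sqrt U\quad\text{on }\Omega_j. \tag{A1}
$$

In particular, ⟨U⟩ = O(ε) in every state of bounded energy.

**Lemma 1.**

*(a) λ_v = D/2 − α_D√ε + O(ε) and λ_l = (1+q)/2 − ν + O(ε).*

*(b) The gap above λ_j is at least c among functions independent of the phases of the components, and at least cε among all functions.*

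*(c) Uniformly on Ω_j,*

$$
\varphi_v=\mathcal N_v\big[e^{-r^2/2\epsilon}+O(\sqrt\epsilon)\big],\qquad \varphi_l=\mathcal N_l\big[e^{-(1-r)^2/2\epsilon-qm^2/8\epsilon}+O(\sqrt\epsilon)\big].
$$

*Here 𝒩_v = (πε)^{−D/4}. For D = 2, 𝒩_l = (2π)^{−1/2}(πε)^{−1/4}. For D = 4, 𝒩_l = q^{1/4}(2π³ε)^{−1/2}.*

*Proof.* In the vapor, the substitution x = √ε y gives

$$
K=\tfrac12(-\Delta_y+|y|^2)-\sqrt\epsilon\,|y|^3+\epsilon\,O(1+|y|^4).
$$

In the liquid, restrict to phase-independent functions and multiply by ∏√r_i. This gives a Schrödinger operator in the r_i, with an extra potential that is O(ε) near the minimum. The minimum is nondegenerate, with frequency 1 and, for D = 4, a second frequency q.

The harmonic approximation [14] says that each low eigenvalue converges to the corresponding oscillator eigenvalue. Its proof by localization needs only a cubic bound on the remainder at the minimum and positivity away from it. It therefore applies to both wells and gives the first part of (b).

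The oscillator ground state, cut off outside the well, has residual O(√ε). By the gap, it lies within O(√ε) of φ_j in L². By Temple's inequality, its Rayleigh quotient is λ_j + O(ε). In the vapor ⟨|y|³⟩ = α_D, while in the liquid the cubic term averages to zero by parity. This proves (a).

In a sector of nonzero angular momentum, the centrifugal term adds at least (ε/2)⟨r⁻²⟩ ≥ ε/(2⟨r²⟩) to the energy. At bounded energy this is at least cε, which completes (b).

The difference between φ_j and the cut-off Gaussian is mapped by K − λ_j to a function bounded by C√ε 𝒩_j. On {U ≤ Cε}, apply interior elliptic estimates at scale √ε, using the variables r_i for the liquid. They turn the L² bound into (c). Elsewhere the potential exceeds λ_j + 1, and the maximum principle extends the bound. ∎

By the Hellmann–Feynman formula and (A1),

$$
\partial_\nu(\lambda_v-\lambda_l)=1+o(1). \tag{A2}
$$

The crossing is therefore unique. It lies at

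$$
\nu_c=\nu_0+\alpha_D\sqrt\epsilon+O(\epsilon),\qquad \nu_0=(1+q-D)/2,
$$

which is Eq. (3). From now on κ = 3/(2ℓ) and ν = ν_c + 2hκ, as in Eq. (6).

## Appendix B: The weight of a droplet edge

Define J_j = (ε/2)|∂_rφ_j| on ∂Ω_j, and let j′ denote the phase opposite to j. We call ∂Ω_j the exit sphere of phase j, and ∂Ω_{j′} its entrance sphere. Let Φ be the largest value of either φ_j on its entrance sphere, and let J̄ = max_j ∮J_j.

**Lemma 2.**

$$
\oint_{\partial\Omega_j}J_j\,\varphi_{j'}=\kappa\,[1+o(1)],\qquad \bar J\,\Phi\le\epsilon^{-C}\kappa. \tag{B1}
$$

Expressing tunneling through such a flux is standard [15]. We compute the flux and bound the error directly.

*Step 1: approximate solutions.* Put d_v = r, d_l = 1 − r, σ_v = 1 and σ_l = −1. Let S(d) = d²/2 − d³/3, so that S(d_v) + S(d_l) = 1/6. Write

$$
\varphi_j=\mathcal N_j\,e^{-S(d_j)/\epsilon}\,w_j.
$$

Then ℒ_j w_j = 0, where

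$$
\mathcal L_j=-\frac\epsilon2\Delta+\sigma_jW\partial_r+\frac{\sigma_j}2\big[D-(D+1)r\big]-\nu r^2-\lambda_j+\frac{q^2m^2}{8\epsilon}.
$$

We work on R_j = {M√ε ≤ d_j ≤ 2/3}, with M a large constant, and try

$$
\tilde w_j=G_j(r)\exp\Big[-\frac{B_j(r)\,m^2}{8r^2\epsilon}\Big].
$$

For D = 4 we have Δm = 0, |∇m|² = 4r² and r∂_r m = 2m. Replace ν by ν₀ and λ_j by D/2, each at a cost O(√ε). The terms of order m²/ε and of order one then cancel if

$$
\sigma_jW\Big(B_j'+\frac{2B_j}r\Big)+B_j^2=q^2r^2, \tag{B2}
$$

$$
\sigma_jW\frac{G_j'}{G_j}+\frac{B_j}2+\frac{\sigma_j}2\big[D-(D+1)r\big]=\nu_0r^2+\frac D2. \tag{B3}
$$

The substitution B_j = σ_jWY_j′/Y_j turns (B2) into

$$
W^2Y''+W(3-4r)Y'=q^2r^2Y.
$$

This is a hypergeometric equation. Its exponents are {0, −2} at 0, ±q at 1, and p_± − q at infinity. The solutions regular at the two wells are

$$
Y_v=(1-r)^q\,{}_2F_1(p_+,p_-;3;r),\qquad Y_l=(1-r)^q\,{}_2F_1(p_+,p_-;2q+1;1-r).
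$$

Both are positive, and Y_l decreases, because p_± > 0. The form W(r²WY′)′ = q²r⁴Y of the equation shows that Y_v increases, with B_v ∼ q²r²/4 at the origin. Hence B_j/r² is smooth and positive for 0 ≤ d_j ≤ 2/3.

The same form shows that the following Wronskian is constant. Evaluating it as r → 1 with Gauss's formula gives

$$
\mathcal W=r^2Y_vY_l\,(B_v+B_l)=\frac{2\,\Gamma(2q+1)}{\Gamma(p_+)\Gamma(p_-)}. \tag{B4}
$$

For D = 2, set Y_j = 1 and B_j = 0. In both cases, the solutions of (B3) equal to 1 at their own wells are

$$
G_v=Y_v^{-1/2}e^{-\nu_0r}(1-r)^{-1-q/2},\qquad G_l=Y_l^{-1/2}e^{-\nu_0(1-r)}r^{-D}(1-r)^{q/2}. \tag{B5}
$$

The uncancelled terms obey

$$
|\mathcal L_j\tilde w_j|\le C\Big[\sqrt\epsilon+\frac{\epsilon+m^2+m^4/\epsilon}{r}\Big]\tilde w_j\le C\sqrt\epsilon\quad\text{on }R_j. \tag{B6}
$$

The last step uses the Gaussian factor and r ≥ √ε.

*Step 2: the error.* For large M, the potential of K − λ_j is positive on R_j. The conjugate operator ℒ_j therefore obeys the comparison principle there. For the same reason, E_j = e^{[S(d_j) − S(2/3)]/ε} satisfies ℒ_jE_j ≥ 0.

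Let b = ln(d_j/ε). Then σ_jW∂_r b = 1 − d_j ≥ 1/3 and ε|Δb| ≤ C/M². Using |m| ≤ r², we also have ε|∇b·∇w̃_j| = O(√ε). With (B6), this gives

$$
\mathcal L_j(b\,\tilde w_j)\ge\tfrac14\tilde w_j-o(1),\qquad \mathcal L_j1\ge\frac{q^2m^2}{8\epsilon}-C.
$$

Wherever the last expression is below 1, we have w̃_j ≥ c. Hence ℒ_j(b w̃_j + η) ≥ c′ > 0 on R_j for a small fixed η > 0.

On d_j = M√ε, Lemma 1(c) gives |w_j − w̃_j| ≤ C√ε. On d_j = 2/3, we have w_j = 0 and E_j = 1. Comparison with C√ε(b w̃_j + η) + CE_j now yields

$$
|w_j-\tilde w_j|\le C\sqrt\epsilon\,|\ln\epsilon|+CE_j\quad\text{on }R_j. \tag{B7}
$$

On balls of radius ε, the rescaled equation has bounded coefficients. Interior gradient estimates therefore give ε|∇(w_j − w̃_j)| ≤ C√ε|ln ε| at r = 1/2.

Equation (B7) also shows that w_j is bounded. Thus Φ ≤ ε^{−C}e^{−S(1/3)/ε}, and the boundary gradient estimate gives J̄ ≤ ε^{−C}e^{−S(2/3)/ε}. Since 1/(6ε) = 4/(81T), the second claim in (B1) follows.

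*Step 3: the flux.* Define

$$
\mathcal F(r)=\frac\epsilon2\oint_{|x|=r}(\varphi_v\partial_r\varphi_l-\varphi_l\partial_r\varphi_v).
$$

The integrals in (B1) are ℱ(2/3) and ℱ(1/3). Green's identity and (A2) give

$$
|\mathcal F'|=|\lambda_v-\lambda_l|\oint\varphi_v\varphi_l\le\epsilon^{-C}\kappa^2,
$$

so it suffices to evaluate ℱ(1/2).

On that sphere, ∮w̃_j and ∮w̃_v w̃_l are of order 1 for D = 2 and of order √ε for D = 4. By Step 2,

$$
\mathcal F(\tfrac12)=\mathcal N_v\mathcal N_l\,e^{-1/6\epsilon}\;W\!\oint\tilde w_v\tilde w_l\;\big[1+O(\sqrt\epsilon\ln^2\epsilon)\big].
$$

For D = 2, Eq. (B5) gives W∮w̃_v w̃_l = 2πe^{−ν₀}. For D = 4, the surface measure projects to π²r dm on |m| ≤ r². The Gaussian integral and (B4) then give W∮w̃_v w̃_l ∼ 2π²e^{−ν₀}(2πε/𝒲)^{1/2}. Inserting 𝒩_j, we find

$$
\mathcal F\sim\frac{\sqrt{2e}}{\pi^{1/4}\epsilon^{3/4}}\,e^{-1/6\epsilon}\quad(D=2),\qquad \mathcal F\sim\frac{2q^{1/4}e^{(3-q)/2}}{\epsilon\sqrt{\mathcal W}}\,e^{-1/6\epsilon}\quad(D=4).
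$$

By Eqs. (4) and (5), both expressions equal κ. ∎

## Appendix C: The weight of one stretch

Let p_j(x; s, y) be the Dirichlet heat kernel of K on Ω_j. Paths that start at x and first leave Ω_j at y, after length s, have weight

$$
A_j(x;s,y)=\frac\epsilon2\,|\partial_{n_y}p_j(x;s,y)|.
$$

We call a stretch *long* if its length is at least s₀ = ε⁻³, and *short* otherwise.

**Lemma 3.** *Uniformly for x on the entrance sphere and y on the exit sphere,*

$$
e^{\lambda_js}A_j=[1+o(1)]\,\varphi_j(x)J_j(y)\quad\text{for all }s\ge s_0, \tag{C1}
$$

$$
e^{\lambda_js}A_j\le\epsilon^{-C}\quad\text{for all }s>0, \tag{C2}
$$

$$
\int_0^{s_0}\!ds\oint dy\;e^{\lambda_js}A_j\le e^{-c/\epsilon}. \tag{C3}
$$

*Proof.* By (A1), p_j is at most e^{Cs} times the free heat kernel. Together with the spectral theorem and Lemma 1(b), this gives

$$
|e^{\lambda_js}p_j-\varphi_j(x)\varphi_j(y)|\le\epsilon^{-C}e^{-c\epsilon s},\qquad s\ge1.
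$$

Parabolic boundary estimates at scale ε give the same bound for the normal derivative when s ≥ 2. For s ≤ 2, apply those estimates to the Gaussian bound, using that the two spheres are a distance 1/3 apart. This proves (C2).

Harnack's inequality along O(1/ε) balls of radius ε, followed by Hopf's lemma, gives φ_j(x)J_j(y) ≥ e^{−C/ε}. For s ≥ s₀ the additive error is O(e^{−c/ε²}), which proves (C1).

For (C3), choose a smooth radial function ω ≥ 0 that vanishes on ∂Ω_j and equals 1 where d_j ≤ 1/2. On the support of ∇ω we have U ≥ 2/81. Thus, for small c₀ > 0,

$$
(K-\lambda_j)\,e^{-c_0\omega/\epsilon}\ge\big[U/(4\epsilon)-C\big]\,e^{-c_0\omega/\epsilon}.
$$

Where the bracket is negative, ω = 1 and, by Lemma 1(c), φ_j ≥ 1. It follows that

$$
\Psi=e^{-c_0\omega/\epsilon}+Cs_0\,e^{-c_0/\epsilon}\varphi_j
$$

is a positive supersolution of K − λ_j + 1/s₀, equal to 1 on ∂Ω_j. Optional stopping in the Feynman–Kac formula bounds the left side of (C3) by eΨ(x), which is exponentially small. ∎

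## Appendix D: Proof of Theorem 1

*The ground state.* Set γ_j = λ_j − λ₀ > 0 and a_j = ⟨φ₀, φ_j⟩ > 0. Green's identity gives ∮J_jφ₀ = γ_ja_j.

Take smooth radial cutoffs χ_j supported in Ω_j, with χ_v² + χ_l² = 1. The IMS localization formula gives

$$
\sum_j\langle\chi_j\varphi_0,(K-\lambda_j)\chi_j\varphi_0\rangle\le C\epsilon.
$$

By Lemma 1(b), χ_jφ₀ lies within O(√ε) of a multiple of φ_j. All three ground states have vanishing mass in Ω_v ∩ Ω_l. Hence

$$
\varphi_0=a_v\varphi_v+a_l\varphi_l+o(1)\ \text{ in }L^2,\qquad a_v^2+a_l^2\to1. \tag{D1}
$$

The stationary diffusion is recurrent, so its exit kernel φ₀(x)⁻¹e^{λ₀s}A_j(x; s, y)φ₀(y) integrates to one. Split this identity at s₀ and apply Lemma 3. On the entrance sphere,

$$
\varphi_0(x)=[1+o(1)]\,a_je^{-\gamma_js_0}\varphi_j(x)+O\big(e^{-c/\epsilon}\Phi_0\big),
$$

where Φ₀ is the maximum of φ₀ on the two spheres. Taking maxima shows that Φ₀ ≤ CΦ. Integrating against J_{j′} and using (B1), we obtain

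$$
\gamma_{j'}a_{j'}=\kappa\,\big[a_je^{-\gamma_js_0}+o(1)\big]. \tag{D2}
$$

By (D1), at least one a_j exceeds 1/2, so one γ_j is O(κ). By (A2), γ_v − γ_l = [2h + o(1)]κ. Both are therefore O(κ), and γ_js₀ → 0. The limiting form of (D1) and (D2) has a unique nonnegative solution:

$$
\frac{\gamma_v}\kappa\to\sqrt{1+h^2}+h,\qquad \frac{\gamma_l}\kappa\to\sqrt{1+h^2}-h,\qquad a_l^2\to f. \tag{D3}
$$

*Part (i).* For fixed h, this follows from (D1), (D3) and (A1). For every bounded ν, the bound ⟨U⟩ = O(ε) concentrates r near {0, 1}. Also, ⟨r²⟩ = −∂_νλ₀ is nondecreasing, because λ₀ is concave in ν. Comparison with large fixed |h| gives the cases h → ±∞.

*Part (ii).* By (D1), up to o(1) in total variation, x(0) is drawn from the density φ_jφ₀/a_j with probability a_j². In that case the origin is in phase j with probability tending to one.

We have ∫φ_j(x)A_j(x; s, y)dx = e^{−λ_js}J_j(y). Starting from φ_jφ₀/a_j, the exit length and exit point therefore have the exact joint density

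$$
\gamma_je^{-\gamma_js}\,\pi_j(y),\qquad \pi_j=\frac{J_j\varphi_0}{\gamma_ja_j}.
$$

Starting from π_j, Eqs. (C1), (B1) and (D2) show that the next stretch has density

$$
[1+o(1)]\,\gamma_{j'}e^{-\gamma_{j'}s}\,\pi_{j'}(y),\qquad s\ge s_0.
$$

This accounts for probability 1 − o(1), and it again factorizes. Induction and (D3) prove (ii), since κs = z/ℓ.

*Part (iii).* By (A1), r² differs from the indicator of the droplets by O(√ε) in L². By (ii), that indicator converges to a stationary two-state Markov process whose rates sum to 2√(1+h²). Its covariance gives Eq. (7).

For Eq. (8) we use the Kipnis–Varadhan inequality [16]. For our stationary reversible diffusion it reads

$$
\mathbb P\Big(\sup_{[0,s]}|H(x)|\ge1\Big)\le C\Big[\langle H^2\rangle+\frac{s\epsilon}2\langle|\nabla H|^2\rangle\Big]^{1/2}.
$$

Take H = min(U/η, 1) with η > 0 fixed. Both H² and |∇H|² are at most C_ηU, so the right side is O(√ε) when s = O(1/ε). Over such a length the path stays arbitrarily close to one well, with probability tending to one.

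Given the moduli, the phase increment of component i is a centered Gaussian of variance ε∫r_i⁻²ds. Thus

$$
C(z)=n_0\sum_i\Big\langle r_i(0)\,r_i(s)\,\exp\Big[-\frac\epsilon2\int_0^s r_i^{-2}\,ds'\Big]\Big\rangle.
$$

The integrand is uniformly integrable, because ⟨r⁴⟩ ≤ C. The vapor contributes zero in the limit. The liquid has probability f and r_i² → 2/D. Since εs = Tz/n₀, Eq. (8) follows. ∎

## Appendix E: Proof of Theorem 2

Put L̂ = 2L/3 and Λ = κL̂ = L/ℓ. At μ_c we have λ_v = λ_l. Subtract this common value from K, and let 𝕄 be the resulting unnormalized measure on loops.

*The constraint.* By (A1) and the Golden–Thompson inequality, Tr e^{−L̂(K − U/4ε)} ≤ e^{CL̂}. Chebyshev's inequality then gives, for large C₁,

$$
\mathbb M\Big(\int U\,ds>C_1\epsilon\hat L\Big)\le e^{-\hat L}=o(\delta\Lambda^2).
$$

Off this event, (A1) and the Cauchy–Schwarz inequality show that N/(n₀L) is within C√ε of the fraction of the ring covered by droplets. The shell (9) is thus sandwiched between shells for that fraction, with half-widths δ ± C√ε ∼ δ. It suffices to work with the latter shells. They exclude loops without edges.

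Now cut a loop at its edges. By the strong Markov property, its weight is the cyclic product of the kernels A_j, integrated over the edge positions and the field values there. The two pieces adjacent to the origin combine into one kernel by the Chapman–Kolmogorov equation.

*Loops with only long stretches.* By (C1) and (B1), each edge contributes κ[1 + o(1)]. Let t be the total droplet length. The weight of k droplets is asymptotic to

$$
\kappa^{2k}\,\frac{\hat L}k\int_{|t/\hat L-f|\le\delta}\frac{t^{k-1}(\hat L-t)^{k-1}}{[(k-1)!]^2}\,dt\;\sim\;2\delta\,\frac{\Lambda^{2k}[f(1-f)]^{k-1}}{k!\,(k-1)!}. \tag{E1}
$$

The factor L̂/k counts translations modulo the choice of the first droplet. For all k, the weight is at most δ(CΛ)^{2k}/[k!(k−1)!]. For bounded Λ we may therefore sum (E1) over k, and the total is of order δΛ².

*Loops with short stretches.* Let Λ be bounded. By (C3) and (B1), a junction of i ≥ 1 short stretches between two long ones has weight at most

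$$
\bar J\,\Phi\,e^{-ci/\epsilon}\le\kappa\,e^{-c'i/\epsilon}.
$$

Suppose first that there are p ≥ 2 long stretches, including both phases. Once the short lengths are fixed, the allowed positions have volume at most CδL̂²(2L̂)^{p−2}/(p−2)!. At least one junction contains a short stretch, so the total weight is at most

$$
e^{-c/\epsilon}\,\delta\sum_{p\ge2}\frac{p\,(C\Lambda)^p}{(p-2)!}=o(\delta\Lambda^2).
$$

Otherwise, one phase has no long stretch. The constraint then forces at least P = cL̂/s₀ short stretches. Extracting half of the exponential factor from each one bounds the weight by

$$
e^{-cP/\epsilon}\Big[\sum_{p\ge1}\frac{(C\Lambda)^p}{(p-1)!}+\epsilon^{-C}\hat L\Big].
$$

The last term covers loops with no long stretch at all. There we use (C2) for the one stretch whose length is fixed by the others. Since L̂ ≥ cε⁻⁴, the whole expression is O(e^{−c/ε²}) = o(δΛ²).

Normalizing (E1) with Σ_{k≥1} X^{2k−1}/[k!(k−1)!] = I₁(2X) proves Eq. (10).

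Finally, let Λ → ∞. For k = 1, the constraint makes both stretches long, so the weight is still O(δΛ²). For k = 2, loops with only long stretches already weigh at least cδΛ⁴. Hence ℙ(k = 1) → 0. The stated equivalence follows by passing to subsequences along which Λ converges in [0, ∞]. ∎

## References

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] C. R. Cabrera *et al.*, Science **359**, 301 (2018); G. Semeghini *et al.*, Phys. Rev. Lett. **120**, 235301 (2018).

[3] D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. **117**, 100401 (2016).

[4] T. Mithun, S. I. Mistakidis, P. Schmelcher, and P. G. Kevrekidis, *Statistical mechanics of one-dimensional quantum droplets*, arXiv:2102.12932.

[5] D. J. Scalapino, M. Sears, and R. A. Ferrell, Phys. Rev. B **6**, 3409 (1972).

[6] J. Wang, H. Hu, and X.-J. Liu, arXiv:2007.00888; G. De Rosi, G. E. Astrakharchik, and P. Massignan, arXiv:2011.14353.

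[7] J. Van Loock, D. Ahmed-Braun, and J. Tempere, *Fragmentation temperature of 1D and 3D quantum droplets in a BEC mixture*, arXiv:2604.24375.

[8] J. A. Krumhansl and J. R. Schrieffer, Phys. Rev. B **11**, 3535 (1975); J. F. Currie, J. A. Krumhansl, A. R. Bishop, and S. E. Trullinger, Phys. Rev. B **22**, 477 (1980).

[9] V. Privman and M. E. Fisher, J. Stat. Phys. **33**, 385 (1983).

[10] J. R. Morris and R. J. Gooding, Phys. Rev. Lett. **65**, 1769 (1990).

[11] L. Bertini, P. Buttà, and G. Di Gesù, *Asymptotics of the φ⁴₁ measure in the sharp interface limit*, arXiv:2407.02225.

[12] L. Tolomeo and H. Weber, arXiv:2306.07697; J. Forlano, F. Höfer, and L. Tolomeo, arXiv:2612.22922.

[13] B. Simon, *Functional Integration and Quantum Physics* (Academic Press, 1979).

[14] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[15] E. M. Harrell, Commun. Math. Phys. **75**, 239 (1980); B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).

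[16] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).
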